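\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\title{A short proof of the noncommutative Minkowski integral inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lim's Minkowski integral inequality for commuting squares of tracial von Neumann algebras, in its full generality. The proof applies the arithmetic--geometric mean inequality once, to three commuting multiplication operators. It needs no H\"older inequality, no complex interpolation and no discretization of spectra. We also recall how the inequality yields Lim's criteria for inclusion graphs and for unitary categorification.
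\end{abstract}

\section{Introduction}

To realize a given fusion ring by a unitary fusion category, one has to find a unitary solution of the pentagon equations, and this is rarely feasible by direct computation. Subfactor theory meets a similar difficulty when it asks which graphs come from a commuting square of multi-matrix algebras \cite{JS97}. In both problems one therefore looks for necessary conditions that involve only the combinatorial data.

For fusion rings, Liu, Palcoux and Wu \cite{LPW21} drew such a condition from Fourier analysis. Huang, Liu, Palcoux and Wu \cite{HLPW24} developed it into a family of positivity criteria. Lim \cite{Lim26} then found a condition of a different kind, which also covers commuting squares and based rings of infinite rank. It rests on the following theorem.

\begin{thmalpha}[Lim]\label{thmA}
Consider a commuting square
\[
\begin{array}{ccc}
\Ll&\subset&\M\\
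\cup&&\cup\\
\N&\subset&\K
\end{array}
\]
of tracial von Neumann algebras, with trace-preserving conditional expectations $E_\K$, $E_\Ll$, $E_\N$. Let $x\in\M$ be positive, and assume that at least one of the following holds:
\begin{enumerate}[(a)]
\item every element of $\K$ commutes with every element of $\Ll$;
\item $x$ is central in $\M$.
\end{enumerate}
Then, for every $1\le p<\infty$,
\begin{equation}\label{main}
E_\Ll\big(E_\K(x)^p\big)^{1/p}\le E_\K\big(E_\Ll(x^p)^{1/p}\big).
\end{equation}
\end{thmalpha}

The special case of (a) in which $\M$ is a tensor product of two matrix algebras goes back to Carlen and Lieb \cite[Theorem 2]{CL99}, whose argument uses duality and bases of eigenvectors. The only proof of the general statement that we know of is the one in \cite{Lim26}. It first obtains a reduced H\"older inequality from the three lines theorem. It then applies that inequality on the pieces of two spectral partitions, one arithmetic and one geometric, and refines each partition in turn.

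The purpose of this paper is to prove Theorem \ref{thmA} without these steps. In place of H\"older's inequality on many spectral pieces, we use Young's inequality once, with the operator weight
\[
w=a\,E_\K(a)^{-1},\qquad\text{where } a=E_\Ll(x^p)^{1/p}.
\]
Under (a) this weight commutes with $E_\K(x)$, and under (b) it commutes with $x$. Either property reduces the required form of Young's inequality to an inequality between numbers. Its three terms can then be computed exactly, and \eqref{main} follows.

The ingredients have well-known precedents. The weight $w$ is an operator version of the coefficient $\|f\|_p/(\|f\|_p+\|g\|_p)$ in the proof of the triangle inequality by convexity; see for example \cite{Mal95}. Passing from a scalar inequality to a trace inequality is the principle behind the generalized Klein inequality \cite{Pet94}, and doing so through left and right multiplications is standard \cite{Pet86,Eff09}. From \cite{Lim26} we keep two ideas: testing \eqref{main} against elements of $\N$, and the identity \eqref{one} below. Our contribution is to combine these so that the analytic part of the earlier proof is no longer needed.

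Theorem \ref{thmA} has two combinatorial consequences, both from \cite{Lim26}. For an inclusion $A\subset B$ of multi-matrix algebras with a faithful trace, let $T$ be the inclusion matrix and let $v^A,v^B$ be the trace vectors. We call the matrix $P$ with entries
\begin{equation}\label{transition}
P_{ij}=T_{ij}\,v^B_j/v^A_i
\end{equation}
the \textit{transition matrix} of the inclusion.

\begin{thmalpha}[Lim]\label{thmB}
Let $A_{00}\subset A_{01},A_{10}\subset A_{11}$ be a commuting square of multi-matrix algebras with respect to a faithful trace, and let $P_\alpha^\beta$ be the transition matrix of $A_\alpha\subset A_\beta$. Let $f$ be a nonnegative vector indexed by the summands of $A_{11}$, and let $1\le p<\infty$. Then
\[
\Big(P_{00}^{10}\big((P_{10}^{11}f)^p\big)\Big)^{1/p}\le P_{00}^{01}\Big(\big(P_{01}^{11}(f^p)\big)^{1/p}\Big),
\]
where powers and the inequality are taken entrywise.
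\end{thmalpha}

\begin{coralpha}[Lim]\label{corC}
Let $(S_n)$ represent the simple objects of a spherical unitary tensor or multitensor category. Write $d_n$ for the quantum dimension of $S_n$ and $N_{ij}^l$ for the multiplicity of $S_l$ in $S_i\otimes S_j$. For all indices $i,j,k$, all numbers $f_n\ge0$ and all $1\le p<\infty$,
\[
\left(\sum_l\frac{N_{ij}^l d_l}{d_j}\Big(\sum_n\frac{N_{lk}^n d_n}{d_l}f_n\Big)^p\right)^{1/p}
\le\sum_m\frac{N_{jk}^m d_m}{d_j}\Big(\sum_n\frac{N_{im}^n d_n}{d_m}f_n^p\Big)^{1/p}.
\]
\end{coralpha}

Section \ref{sec:mink} contains the weighted Young inequality and the complete proof of Theorem \ref{thmA}. Section \ref{sec:app} recalls how Theorem \ref{thmB} and Corollary \ref{corC} follow from it.

\section{Noncommutative Minkowski integral inequality}\label{sec:mink}

We fix a von Neumann algebra $\M$ with a faithful normal tracial state $\tr$, and write $\M_+$ for its positive cone. All subalgebras are von Neumann subalgebras containing the unit of $\M$. The Hilbert space $L^2(\M)$ is the completion of $\M$ for the inner product $\langle\xi,\eta\rangle=\tr(\eta^*\xi)$. Left and right multiplication give commuting unital $*$-representations of $\M$ and of its opposite algebra on this space.

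\subsection{Weighted Young inequality}

\begin{lem}[Weighted Young inequality]\label{young}
Let $x,y,w\in\M_+$ be invertible and let $r\in\M_+$ commute with $y$ and $w$. If $w$ commutes with $x$ or with $y$, then for $1\le p<\infty$
\[
p\tr(rxy^{p-1})\le\tr(rx^pw^{1-p})+(p-1)\tr(rwy^p).
\]
\end{lem}

\begin{proof}
On $L^2(\M)$, let $X$ be left multiplication by $x$ and let $Y$ be right multiplication by $y$. Let $W$ be multiplication by $w$, on the left if $w$ commutes with $x$ and on the right otherwise. Then $X,Y,W$ are commuting positive invertible operators, so we may regard them as positive functions on a compact space. The arithmetic--geometric mean inequality gives
\[
XY^{p-1}=(X^pW^{1-p})^{\frac1p}\,(WY^p)^{\frac{p-1}p}\le\tfrac1p\,X^pW^{1-p}+\tfrac{p-1}p\,WY^p.
\]
Evaluate both sides at the vector $\xi=r^{1/2}$, which commutes with $y$ and $w$. For either choice of $W$ and all real $\alpha,\beta,\gamma$ we have $X^\alpha W^\beta Y^\gamma\xi=x^\alpha w^\beta y^\gamma\xi$. Hence $\langle X^\alpha W^\beta Y^\gamma\xi,\xi\rangle=\tr(rx^\alpha w^\beta y^\gamma)$, and the lemma follows.
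\end{proof}

\subsection{Proof of the Minkowski inequality}

The trace-preserving conditional expectation $E_\A$ onto a subalgebra $\A$ is unital, positive and $\A$-bimodular \cite[Section 9.1]{AP}. In particular:
\begin{enumerate}[(E1)]
\item $\tr(z_1yz_2)=\tr(z_1E_\A(y)z_2)$ for $y\in\M$ and $z_1,z_2\in\A$;
\item an element of $\A$ that commutes with $y\in\M$ also commutes with $E_\A(y)$.
\end{enumerate}

\begin{defn}
Subalgebras $\N\subset\K,\Ll\subset\M$ form a \textit{commuting square} if $E_\K E_\Ll=E_\Ll E_\K=E_\N$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thmA}]
Both sides of \eqref{main} are norm continuous in $x\in\M_+$, and the hypotheses survive replacing $x$ by $x+\varepsilon$. So we may assume that $x$ is invertible. Define positive invertible elements
\[
a=E_\Ll(x^p)^{1/p},\qquad b=E_\K(x),\qquad c=E_\K(a),\qquad d=E_\Ll(b^p).
\]
We must show that $d^{1/p}\le c$.

The algebra $\N$ commutes with $a$ and $b$. In case (a) this holds because $\N\subset\K\cap\Ll$, and in case (b) it follows from (E2). The commuting square condition gives $c=E_\N(a)$ and $d=E_\N(b^p)$, so $c$ and $d$ lie in the center of $\N$, again by (E2). Therefore
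\[
w=ac^{-1}
\]
is a positive invertible element of $\Ll$ that commutes with $\N$ and satisfies $E_\K(w)=1$. It commutes with $b$ in case (a), and with $x$ in case (b). Thus Lemma \ref{young} applies with $y=b$ and any $r\in\N_+$.

We compute its three terms by (E1), using $r,b,c\in\K$ and $r,w\in\Ll$:
\begin{align}
\tr(rxb^{p-1})&=\tr(rE_\K(x)b^{p-1})=\tr(rb^p)=\tr(rd),\label{one}\\
\tr(rx^pw^{1-p})&=\tr(ra^pw^{1-p})=\tr(rc^pw)=\tr(rc^p),\nonumber\\
\tr(rwb^p)&=\tr(rE_\K(w)b^p)=\tr(rb^p)=\tr(rd).\nonumber
\end{align}
The lemma now reads $p\tr(rd)\le\tr(rc^p)+(p-1)\tr(rd)$, that is,
\[
\tr\big(r(d-c^p)\big)\le0.
\]
Take for $r$ the positive part of $d-c^p$. Then $\tr(r^2)\le0$, so $r=0$ and $d\le c^p$. As $c$ and $d$ commute, $d^{1/p}\le c$.
\end{proof}

\section{Applications}\label{sec:app}

The deductions in this section are those of \cite[Section 3]{Lim26}, written in terms of transition matrices. They play no part in the proof of Theorem \ref{thmA}.

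\subsection{Commuting squares of multi-matrix algebras}

For an inclusion $A\subset B$ of multi-matrix algebras, $T_{ij}$ is the multiplicity of the $i$-th summand of $A$ in the $j$-th summand of $B$. The number $v^A_i$ is the trace of a minimal projection in the $i$-th summand of $A$, and $v^B_j$ is defined likewise. We identify a central element with the vector of its coefficients on the minimal central projections.

\begin{lem}[{cf.\ \cite[Proposition 5.4.3]{JS97}}]\label{center}
The expectation $E_A$ maps the center of $B$ to the center of $A$, and acts there by the transition matrix \eqref{transition}.
\end{lem}

\begin{proof}
Let $z$ be the $j$-th minimal central projection of $B$. By (E2), $E_A(z)$ is central in $A$; call its $i$-th coefficient $\lambda$. If $e$ is a minimal projection in the $i$-th summand of $A$, then $ez$ has rank $T_{ij}$ in the $j$-th summand of $B$. Hence $\lambda v_i^A=\tr(eE_A(z))=\tr(ez)=T_{ij}v^B_j$.
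\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply case (b) of Theorem \ref{thmA} with $\K=A_{10}$, $\Ll=A_{01}$, and $x$ the central element of $A_{11}$ with coefficient vector $f$. The two outer expectations in \eqref{main} may be replaced by $E_{A_{00}}$, by the commuting square condition. Lemma \ref{center} then turns each of the four expectations into the corresponding transition matrix.
\end{proof}

\subsection{Unitary categorification}

\begin{proof}[Proof of Corollary \ref{corC}]
If $S_i\otimes S_j\otimes S_k=0$, then the left-hand side vanishes. Otherwise, give $A_{11}=\End(S_i\otimes S_j\otimes S_k)$ its normalized spherical trace, and put
\[
A_{10}=\End(S_i\otimes S_j)\otimes\id,\qquad A_{01}=\id\otimes\End(S_j\otimes S_k),\qquad A_{00}=\mathbb{C}\id.
\]
The expectations onto $A_{10}$ and $A_{01}$ are the normalized right and left partial traces. Their composite in either order takes values in $\id\otimes\End(S_j)\otimes\id=A_{00}$, so the four algebras form a commuting square.

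The summands of $A_{10}$, $A_{01}$, $A_{11}$ are indexed by the simple subobjects $S_l$, $S_m$, $S_n$ of the respective tensor products. Their minimal projections have traces $d_l/(d_id_j)$, $d_m/(d_jd_k)$ and $d_n/(d_id_jd_k)$. The transition matrices are therefore
\[
(P_{00}^{10})_{l}=\frac{N_{ij}^ld_l}{d_id_j},\qquad
(P_{10}^{11})_{ln}=\frac{N_{lk}^nd_n}{d_ld_k},\qquad
(P_{00}^{01})_{m}=\frac{N_{jk}^md_m}{d_jd_k},\qquad
(P_{01}^{11})_{mn}=\frac{N_{im}^nd_n}{d_id_m}.
\]
With these entries, the claim is $d_i^{1/p}d_k$ times the inequality of Theorem \ref{thmB}.
\end{proof}

\end{document}
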